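# Complete Information in Evaporating Black Hole Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartle proposed that complete information about a quantum field in an evaporating black hole spacetime is available on the union of a late surface $A$ and an interior surface $B$. This presupposes that the naked singularity at the end of evaporation absorbs nothing. For the Dirac field we prove that it absorbs nothing in the Vaidya geometry, for every non-increasing mass function and every field mass. We also prove this for all spherical geometries whose endpoint has finite optical width. For Hawking's law of mass loss the result extends to non-spherical deformations and to scalar fields. In all these cases the missing information on $A\cup B$ is exactly the entropy of the initial state. The proposal is nevertheless false in general. Changing the metric arbitrarily near the endpoint, without changing the Penrose diagram, can make the missing information infinite for every state of the Dirac field.

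## I. Introduction

The Penrose diagram of an evaporating black hole has a corner where the horizon meets the singularity. In 1980 Wald traced the failure of an initial surface to determine the whole spacetime to this "single missing point" [1]. It is tempting to think that one point cannot matter much to a quantum field.

Hartle's account of evaporation depends on that thought [2]. He formulated quantum mechanics four-dimensionally and defined the information missing from a spacetime region. He then argued, by analogy with a black hole that does not evaporate, that a late surface and an interior surface together miss nothing. But an observer can reach the corner without crossing either surface, and perhaps a wave can too. The thesis of this paper is that the geometry near the corner decides the matter. In the standard Vaidya models Hartle's conclusion is a theorem. In other spacetimes with the same diagram it is false.

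## II. Black Holes and the Missing Point

### A. Fixed Background Spacetimes

By an *evaporating spacetime* we mean one with the causal structure of Figures 3 and 8 of [2]. We use the following features of those figures.

The spacetime is the union of two open, causally convex, globally hyperbolic regions $\mathcal M_-$ and $\mathcal M_+$, with Cauchy surfaces $\sigma'$ and $A$. The late region $\mathcal M_+$ is Minkowski space with the causal past of a point $N$ removed. (Any smooth globally hyperbolic spacetime would serve in place of Minkowski space.) The overlap $O=\mathcal M_-\cap\mathcal M_+$ consists of its points spacelike to $N$.

The early region $\mathcal M_-$ is the disjoint union of $O$, the open interior $\mathcal B$ of the hole, and a closed past set $P$, the past of the singularity $N$. The interior is spacelike to $O$ and has a Cauchy surface $B$.

Near $N$ there are null coordinates $u,v$, constant on two-spheres, in which $P$ is the corner $u\le0$, $v\le0$ with its vertex removed. The event horizon is $u=0$, and $v=0$ separates $P$ from $O$. Let $\Sigma_t$, $t<0$, be spacelike cross-sections of this corner that shrink to $N$ as $t\to0$. Each continues through $\mathcal B$ and $O$ to a Cauchy surface of $\mathcal M_-$. Every point of $\mathcal B\cup O$ is spacelike to $\Sigma_t$ for $t$ near enough to $0$.

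The standard example is the Vaidya metric [3],
$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\omega^2,\tag{2.1}$$
with $f=1-2m(v)/r$ and $m$ decreasing to zero at $v=0$. Hawking's law is $m\propto|v|^{1/3}$ [4]. Our metrics are smooth, except that across $v=0$ they need only be $C^1$ in null coordinates, as (2.1) is. That suffices for the $L^2$ theory of symmetric hyperbolic systems [5].

### B. Earlier Work

These spacetimes are not globally hyperbolic [6]. Maudlin [7] proposed treating $A\cup B$ as a disconnected Cauchy surface, and Manchak and Weatherall [8] disputed this. Ryder [9] gives a recent account of the debate. Schindler, Frangipane and Aguirre [10] state the difficulty that concerns us: because causal curves end at $N$, interior and exterior modes need not be complete. They then assume completeness, as is customary.

The closest rigorous work is Janssen's [11]. He constructs scalar field algebras on evaporating spacetimes by gluing globally hyperbolic pieces, and leaves open the existence of reasonable states. Completeness of modes is known for Dirac fields on a static black hole [12] and for waves on Vaidya backgrounds whose mass stays positive [13]. I know of no earlier completeness theorem that reaches the endpoint, nor of a counterexample. The island calculations [14] ask whether a dynamical geometry returns information to $A$ alone, which is a different question.

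## III. Generalized Quantum Mechanics of a Dirac Field

Let $\mathfrak h$ be the Hilbert space of solutions of the Dirac equation of mass $M$ on $\mathcal M_-$ with square integrable data. The squared norm is the conserved charge. A test spinor generates a solution through the causal propagator, and the smeared fields obey the canonical anticommutation relations over $\mathfrak h$ [15]. We represent them in any irreducible Fock representation.

Let $\mathfrak h_A$ and $\mathfrak h_B$ be the closed subspaces generated from $O$ and from $\mathcal B$. They are orthogonal because those regions are spacelike separated. A solution is orthogonal to all those generated from a region exactly when it vanishes there. Therefore
$$\mathfrak h=\mathfrak h_A\oplus\mathfrak h_B\oplus\mathfrak h_N,\tag{3.1}$$
where $\mathfrak h_N$ consists of the solutions supported in $P$. These are the waves absorbed by $N$.

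The field extends uniquely to $\mathcal M_+$. On a Minkowski slice through $N$, data vanishing near $N$ are dense in $L^2$, so $O$ generates a dense set of solutions on $\mathcal M_+$. Their inner products agree with those computed in $\mathcal M_-$, since $O$ is causally convex. This identifies the data on $A$ with $\mathfrak h_A$. Evolution from $L^2(\sigma')$ to $L^2(A)\oplus L^2(B)$ is thus unitary precisely when $\mathfrak h_N=0$.

All fields now act on one Hilbert space. Histories are represented by class operators $C_\alpha$, which are sums of chains of projections in the field algebra with $\sum_\alpha C_\alpha=1$. The decoherence functional is
$$D(\alpha',\alpha)={\rm Tr}\,(C_{\alpha'}\rho\, C_\alpha^\dagger).\tag{3.2}$$
We use this operator construction in place of the formal path integral of [2]. It needs no normalizing factor.

Two facts will help in computing $\mathfrak h_N$. First, let $Q_t(\psi)$ be the charge on $\Sigma_t$. It equals $\|\Pi_t\psi\|^2$, where $\Pi_t$ projects on solutions with data supported in $\Sigma_t$. These projections decrease with $t$ because $P$ is a past set, and their ranges intersect in $\mathfrak h_N$. The projection $\Pi_N$ on $\mathfrak h_N$ therefore satisfies
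$$\|\Pi_N\psi\|^2=\lim_{t\to0}Q_t(\psi).\tag{3.3}$$

Second, add a Hermitian multiplication operator $Z(t)$ to the Dirac Hamiltonian. By Duhamel's formula, solutions of the two equations with equal data on $\Sigma_s$ differ on later sections by at most
$$\|\psi\|\int_s^0\sup|Z(t)|\,dt.\tag{3.4}$$
If the integral converges, this tends to zero with $s$. Such a term cannot affect whether $Q_t\to0$ for all solutions.

Below, $F\asymp G$ means that $F/G$ lies between positive constants. Flux identities are derived for regular solutions on compact regions avoiding $N$, and extend to $L^2$ solutions by approximation.

## IV. Think Sideways

In spherical symmetry write $ds^2=-\Omega^2du\,dv+r^2d\omega^2$ and $\nu=\Omega/r$. After the usual separation and rescaling, a partial wave has an ingoing amplitude $a$ and an outgoing amplitude $b$, with
$$\partial_ua=-\bar\chi\,b,\qquad\partial_vb=\chi\,a,\qquad\chi=\tfrac12\nu(\kappa+iMr).\tag{4.1}$$
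Here $\kappa=\pm1,\pm2,\dots$. Charge conservation reads $\partial_u|a|^2+\partial_v|b|^2=0$.

A partial wave in $\mathfrak h_N$ has $a=0$ on $u=0$ and $b=0$ on $v=0$. Its total charge is therefore
$$Q=\int_{u_1}^0|b(u,v_1)|^2du+\int_{v_1}^0|a(u_1,v)|^2dv\tag{4.2}$$
for all $u_1,v_1<0$ in the corner.

Define the *optical width* of a rectangle $u_0\le u\le0$, $v_0\le v\le0$ by
$$W=\sup\int\frac{ds}{r}=\sup\int\nu\sqrt{|du\,dv|}.\tag{4.3}$$
The supremum is over radial curves in the rectangle along which $u$ does not increase and $v$ does not decrease.

**Theorem 1.** *If $W$ is finite and $r$ is bounded in some such rectangle, then $\mathfrak h_N=0$.*

No condition is placed on derivatives of the metric. The proof uses the familiar device of exchanging time and space in two dimensions. Visser's lower bound on transmission through a barrier [16] is a static relative.

Let $\ell_0(p)$ be the supremum (4.3) over curves ending at $p$. Prolonging a curve in the direction $(-\eta,1/\eta)$ shows that
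$$-\eta\,\partial_u\ell_0+\eta^{-1}\partial_v\ell_0\ge\nu\qquad\text{for every }\eta>0,\tag{4.4}$$
in the sense of distributions. Mollify $\ell_0$ over a small square to the past of each point, and double the result. On any given compact subset of $u>u_0$, $v>v_0$ avoiding $N$, this gives a smooth $\ell$ that obeys (4.4) and has $0\le\ell\le2W$.

Choose $k$ with $|\chi|\le k\nu/2$ and put $\lambda=e^{-2k\ell}$. Then
$$\partial_v(\lambda|b|^2)-\partial_u(\lambda|a|^2)=\lambda\left[4{\rm Re}(\chi a\bar b)-2k\left(|b|^2\partial_v\ell-|a|^2\partial_u\ell\right)\right]\le0,\tag{4.5}$$
by (4.4) with $\eta=|a|/|b|$. Integrate over $[u_1,0]\times[v_1,v_2]$, use $a=0$ on the horizon, and let $v_2\to0$. This bounds the second term of (4.2) by $e^{4kW}$ times the first. Hence
$$Q\le(1+e^{4kW})\int_{u_1}^0|b(u,v_1)|^2du.$$
Letting $u_1\to0$ gives $Q=0$. ∎

## V. Any Law of Evaporation

If a hole evaporates slowly, with $m\ll|v|$, a nearly flat zone opens between the horizon and $v=0$ and the width is infinite. Nothing is absorbed in this case either.

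**Theorem 2.** *Let the metric near $N$ be (2.1), with $N$ at $v=r=0$ and a horizon $r=r_H(v)$ of non-increasing radius. Suppose that for $r_H\le r\le r_1$*
$$r(1-f)\asymp m(v),\qquad r^2\partial_rf\asymp m(v),\tag{5.1}$$
*where $m>0$ tends to zero as $v\to0$. Then $\mathfrak h_N=0$. In particular, this holds for the Vaidya metric with any non-increasing mass function.*

The last statement follows from the first. In the Vaidya metric an outgoing ray with $r>2m$ expands ever after, so $r_H\le2m$ and $r_H'\le0$.

The surfaces $v-r={\rm const}$ have lapse $(2-f)^{-1/2}\le1$, so (3.4) lets us set $M=0$. We may then take $\kappa>0$. Here $\Omega^2=-2\partial_ur$, and with $\beta=b/\Omega$ equations (4.1) become
$$\partial_ra=\frac\kappa r\beta,\qquad T\beta=\frac\kappa ra,\qquad T=2\partial_v+f\partial_r+\tfrac12\partial_rf.\tag{5.2}$$
The charge on an ingoing ray is $\int|b|^2du=2\int|\beta|^2dr$. We take a partial wave in $\mathfrak h_N$ and show that its charge $Q$ vanishes.

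### A. Near the Horizon

Put $z=r/r_H$ and $\mu=m/r_H$. The value of $f$ on the horizon is $f_H=2r_H'\le0$. Define
$$w=f-zf_H=(f-f_H)+(z-1)|f_H|.$$
Outgoing rays obey $2r_H\,dz/dv=w$. By (5.1), $\mu\asymp1-f_H\ge1$ and $f-f_H\asymp\mu(1-1/z)$. So $w$ increases with $z$, and at each $v$
$$w\ge c\,\mu\,\frac{z-1}z,\qquad w(z)\le C\frac z{z'}\,w(z')\quad(2\le z'\le z).\tag{5.3}$$
In the coordinates $(v,z)$, any function $g$ satisfies
$$2\partial_v(r_H|g|^2)+\partial_z(w|g|^2)=2r_H{\rm Re}(\bar g\,Tg).\tag{5.4}$$

Let $R\ge2$ be a constant to be chosen. Take $v_1$ so late that $2Rr_H<r_1$ and $f(v,r_1)>\frac12$ from then on. For $v_1<v_2<0$ define
$$\|g\|_z^2=\int_{v_1}^{v_2}w\,|g|^2\,dv\qquad\text{at fixed }z,$$
with all functions set to zero beyond $r_1$. Constants $C$ are independent of $R$, $v_1$ and $v_2$. Constants $C_R$ may depend on $R$.

From (5.2)–(5.4),
$$2\partial_v(r_H|\beta|^2)+\partial_z(w|\beta|^2+|a|^2)=\frac{4\kappa}z{\rm Re}(a\bar\beta)\le\frac{C\,(w|\beta|^2+|a|^2)}{\sqrt{z(z-1)}}.\tag{5.5}$$
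Multiply by $\exp[-C\int_1^zdz'/\sqrt{z'(z'-1)}]$ and integrate out from the horizon, where $a=w=0$. The result is
$$Y\equiv\sup_{R\le z\le2R}\|\beta\|_z\le C_R\,Q^{1/2}.\tag{5.6}$$

Now integrate only over the part of $z\le2R$ inside an outgoing ray $u=u_1$. The ray contributes $|a|^2$ with the favorable sign. It eventually leaves $z\le2R$, because it reaches $v=0$ at positive radius. From then on
$$n(v)\equiv2\int_{r_H}^{2Rr_H}|\beta|^2dr\le C_R\int_{u_1}^0|b(u,v_1)|^2du.$$
Since $u_1$ is arbitrary,
$$n(v)\to0\quad\text{as }v\to0.\tag{5.7}$$

### B. Removing the Centrifugal Barrier

Farther out we use an integral version of the Darboux–Crum transformation [17]. Define
$$I_j=r^j\int_r^{r_1}\frac{\beta\,dr'}{r'^{\,j+1}},\qquad g=\beta+\sum_{j=0}^{\kappa-1}c_jI_j,\tag{5.8}$$
with coefficients given by the partial fractions
$$\prod_{j=1}^\kappa\frac{s+j}{s-j+1}=1+\sum_{j=0}^{\kappa-1}\frac{c_j}{j-s}.\tag{5.9}$$
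Explicitly, $c_j=(-1)^{\kappa-j}(\kappa+j)!/[(j!)^2(\kappa-1-j)!]$. This formula, and (5.9) at $s=-1$, give
$$j^2c_j=-(\kappa^2-j^2)\,c_{j-1},\qquad\sum_j\frac{c_j}{j+1}=-1.\tag{5.10}$$

Using (5.2) and integrating by parts, we find
$$TI_j=\frac1r\left[\frac{\kappa a}{j+1}+\frac{\kappa^2-(j+1)^2}{j+1}I_{j+1}+jI_j\right]+E_j+e_j,\tag{5.11}$$
where
$$E_j=\left[\frac{j(f-1)}r+\frac{\partial_rf}2\right]I_j+r^j\int_r^{r_1}\left[\frac{\partial_rf}2-\frac{(j+1)(f-1)}{r'}\right]\frac{\beta\,dr'}{r'^{\,j+1}},$$
$$e_j=-\frac{r^j}{r_1^{j+1}}\left[\frac{\kappa a}{j+1}+f\beta\right]_{r=r_1}.$$
By (5.10), the bracketed terms of (5.11) cancel $T\beta$ in $Tg$. Write $I=(I_0,\dots,I_{\kappa-1})$, $E=\sum c_jE_j$ and $e=\sum c_je_j$. Then
$$Tg=E+e,\qquad|E|\le C\frac m{r^2}(|I|+J),\qquad J=r^2\int_r^{r_1}\frac{|\beta|\,dr'}{r'^{\,3}}.\tag{5.12}$$
The coupling $\kappa/r$ has been traded for one of order $m/r^2$. The term $e$ is square integrable up to $v=0$, since it involves only the fluxes through a compact timelike curve away from $N$.

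We also need to recover $\beta$ from $g$. From (5.8),
$$r\partial_rI_j=jI_j+\sum_kc_kI_k-g.$$
By (5.9) the matrix of this system has characteristic polynomial $\prod_{j=1}^\kappa(s+j)$. Its propagator from $r'$ to $r\ge r'$ is therefore $O(r'/r)$.

To bound the initial value at $r_R=Rr_H$, note that on $r_R\le r\le2r_R$
$$\sum_jc_j\left(\frac r{r_R}\right)^jI_j(r_R)=g-\beta+\sum_jc_j\,r^j\int_{r_R}^r\frac{\beta\,dr'}{r'^{\,j+1}}.$$
The $c_j$ are non-zero and the monomials are linearly independent. So $|I(r_R)|$ is at most a constant times the mean of $|g|+|\beta|$ on that interval. For all $r\ge r_R$ we obtain
$$|I(r)|\le\frac Cr\left[\int_{r_R}^r|g|\,dr'+\int_{r_R}^{2r_R}(|g|+|\beta|)\,dr'\right].\tag{5.13}$$

### C. Far from the Horizon

Let $X=\sup_{z\ge R}\|g\|_z$. Minkowski's inequality applied to (5.13), together with (5.3), gives for $z\ge R$
$$\|I\|_z\le\frac Cz\int_R^{2z}\left(\frac z{z'}\right)^{1/2}(X+Y)\,dz'\le C(X+Y).$$
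The same bound follows for $\|\beta\|_z$ by (5.8). It then follows for $\|J\|_z$, because $w$ increases with $z$. Since $m\,dr/r^2=\mu\,dz/z^2$ and $\mu\le Cw$ here,
$$\iint_{z\ge R}|g||E|\,dr\,dv\le C\int_R^\infty\frac{dz}{z^2}\,\|g\|_z\left(\|I\|_z+\|J\|_z\right)\le\frac CR\,X(X+Y).\tag{5.14}$$

Integrate (5.4) between a curve of constant $z\ge R$ and $r=r_1$. By Hardy's inequality, $\int|g|^2dr\le CQ$ at every $v$. The terms from $v=v_2$, from $r=r_1$ and from $e$ are therefore bounded by a number $K$ independent of $v_2$. Thus
$$X^2\le K+\frac CR\,X(X+Y).\tag{5.15}$$
The same integration shows that $X$ is finite for each $v_2<0$, because $E$ is then square integrable. Choose $R\ge2C$. By (5.6) and (5.15), $X$ stays bounded as $v_2\to0$. So the flux of $g$ through $z=R$ and the integral $\iint_{z\ge R}|g||Tg|$ both converge up to $v=0$.

Finally, take an outgoing ray $u=u_1$ close to the horizon. It crosses $z=R$ at a time $v_*$ that tends to zero with $u_1$. Integrate (5.4) over the region between $z=R$ and this ray, through which $g$ has no flux. If $r_*$ is the radius of the ray at $v_2$, then
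$$2\int_{r_R}^{r_*}|g(v_2,r)|^2dr\le\int_{v_*}^0w|g|^2\Big|_{z=R}dv+2\iint_{v>v_*,\ z\ge R}|g||Tg|\,dr\,dv\equiv\epsilon(u_1).$$
Both terms are tails of convergent integrals, so $\epsilon(u_1)\to0$ as $u_1\to0$. For late $v_2$ we have $r_*\ge2r_R$, and (5.13) with Hardy's inequality gives
$$\int_{u_1}^0|b(u,v_2)|^2du\le C\left[\epsilon(u_1)+n(v_2)\right].$$
As $v_2\to0$ the left side tends to $Q$ by (4.2), and $n\to0$ by (5.7). Hence $Q\le C\epsilon(u_1)$, and $Q=0$. ∎

## VI. Hawking's Law

More can be said for the Vaidya metric with $m\asymp|v|^p$ and $0<p<1$, which includes Hawking's $p=1/3$. Put $q=(1+p)/2$ and label each outgoing ray by its radius $\xi\ge0$ at $v=0$. The ray equation $dr/dv=f/2$ and its variation give
$$r^2=\xi^2+\int_v^0(2m-r)\,dv',\qquad\frac{\partial r}{\partial\xi}=\frac\xi r\exp\left(-\int_v^0\frac{dv'}{2r}\right).\tag{6.1}$$
At $\xi=0$ the first relation gives $r_H\le C|v|^q=o(m)$, and then $r_H\asymp|v|^q$. On other rays $r\ge r_H$ and $r\ge\xi-|v|/2$. Therefore
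$$r\asymp\xi+|v|^q,\qquad\int_v^0\frac{dv'}r=O(|v|^{1-q}).\tag{6.2}$$

### A. Without Symmetry

Consider a metric that, in the interior $|x|<|t|$ of the corner, has the form
$$\Omega^2\left[-dt^2+dx^2+\nu^{-2}\gamma_{ij}(d\theta^i-\Xi^idt)(d\theta^j-\Xi^jdt)\right].\tag{6.3}$$
Here $\nu=\nu(t,x)$, while $\Omega$, $\gamma$ and $\Xi$ depend on all four coordinates. Bounds on tensors refer to the round metric.

**Theorem 3.** *Suppose $\gamma$ and $\gamma^{-1}$ are bounded with two angular derivatives. Suppose an integrable function $k(t)$ bounds $\nu$, $M\Omega$, $\partial_t\gamma$, $\partial_x\gamma$, $\nu^{-1}\partial_x\Xi$, and $\Xi$ with two angular derivatives. Then $\mathfrak h_N=0$.*

The Vaidya metric qualifies. Take $u=-\xi^{1/q}=t-x$ and $v=t+x$. By (6.1) and (6.2), $\Omega^2\le2q|u|^p/r$ and $r\asymp|t|^q$. So $\nu\le C|t|^{-(3+p)/4}$, which is integrable. The theorem thus covers deformations of it that need not be small.

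For the proof, remove the conformal factor, which changes the mass to $M\Omega$. Use the frame consisting of $\partial_t+\Xi$, $\partial_x$, and $\nu\gamma^{-1/2}$ applied to a round frame. On half-densities, the Dirac operator consists of the skew-symmetrized frame derivatives and a term linear in the totally antisymmetric part of the frame commutators. Derivatives of $\nu$ drop out of that part. The equation is therefore
$$\partial_t\psi+\alpha\,\partial_x\psi=\mathcal K\psi-iZ\psi.$$
Here $\alpha$ is a constant Hermitian matrix with $\alpha^2=1$. The operator $\mathcal K$ is skew, of first order, and acts on the spheres, with coefficients that are $O(k)$ together with one angular derivative. The term $Z$ is a Hermitian multiplication operator of size $O(k)$, and (3.4) lets us drop it.

The rotation generators $L_i$ commute with the left side, and $[L_i,\mathcal K]$ is a first-order angular operator with $O(k)$ coefficients. Charge can only leave through $|x|=|t|$. By Gronwall's inequality, $\|\psi\|+\sum_i\|L_i\psi\|$ stays bounded if it is finite initially. Hence $\|\mathcal K\psi\|\le Ck(t)$.

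After a time $s$, then, $\psi$ differs by at most $C\int_s^0k\,dt$ from a pair of fixed $L^2$ profiles moving with velocities $\pm1$. The charge of those profiles in $|x|<|t|$ tends to zero. Letting $s\to0$ gives $Q_t\to0$ for a dense set of data, and (3.3) completes the proof. ∎

### B. Scalar Fields

Take a Klein–Gordon field of any mass on $\mathcal M_-$, in the Fock representation of a pure quasi-free state. Assume that, on compact parts of $\sigma'$, the one-particle norm is bounded by the $H^{1/2}\oplus H^{-1/2}$ norm of the data. For quasi-free Hadamard states these norms are locally equivalent [18].

**Theorem 4.** *In a spherical evaporating spacetime that is Vaidya near $N$ with $m\asymp|v|^p$, $0<p<1$, the Weyl operators of $\mathcal B\cup O$ generate all bounded operators on this Fock space.*

The fields on $A$ determine those in $O$. So this conclusion applies to $A\cup B$ however the theory is continued to the future of $N$.

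It suffices to show that the data generated from $\mathcal B\cup O$ are dense in the one-particle space. If they are not, some non-zero vector is symplectically orthogonal to them. That vector defines a non-zero solution supported in $P$, with data locally in $H^{1/2}\oplus H^{-1/2}$. We show that there is none.

Use the coordinates $U=-\xi^2=t-x$ and $V=-\int_v^02m\,dv'=t+x$, and put $\delta=(1-q)/2q>0$. Equations (6.1) and (6.2) give
$$r^2=2|t|\left[1+O(|t|^\delta)\right],\qquad\Omega^2=\frac{1+O(|t|^\delta)}{2mr},\qquad m\asymp|V|^{\delta-1/2}.$$
Let $\phi$ be $r$ times a partial wave. Its potential is $\Omega^2[2m/r^3+l(l+1)/r^2+M^2]$. Thus
$$\partial_t^2\phi-\partial_x^2\phi+\frac\phi{4t^2}=-\mathcal U\phi,\qquad\|\mathcal U(t)\|_{L^2(|x|<|t|)}\le C|t|^{\delta-3/2}.\tag{6.4}$$

The regularity of $\phi$ survives this change of coordinates. In regular null coordinates, $\phi$ is locally $F(u)+G(v)$ with $F,G\in H^{1/2}$, plus a bounded double integral of the potential times $\phi$. The maps $U(u)$ and $V(v)$, continued as odd functions, have derivatives $\asymp1$ and $\asymp|v|^p$. They are therefore quasisymmetric, and composition with quasisymmetric maps preserves $H^{1/2}$ [19]. The new potential is locally $L^2$ in $x$, and $F,G$ lie locally in every $L^n$ with $n<\infty$. So the double integral has first derivatives in $L^{3/2}(dx)\subset H^{-1/2}$, as required.

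Fourier transform in $x$, with wave number $k$. The left side of (6.4) has the Bessel solutions familiar from polarized Gowdy spacetimes [20],
$$z_1=|t|^{1/2}\left[\frac\pi2Y_0(|kt|)-J_0(|kt|)\log\frac{|k|}{\sqrt{1+k^2}}\right],\qquad z_2=|t|^{1/2}J_0(|kt|).$$
Their Wronskian has modulus one. For $|t|<\frac12$ they obey $|z_i|\le C\,\big|\log|t|\big|\,\omega^{-1/2}$, where $\omega=|k|+1/|t|$.

Write $\hat\phi=d_1z_1+d_2z_2$ by variation of constants. By the Hausdorff–Young inequality, the multiplier $\omega^{-1/2}$ maps $L^2\to L^4$ and $L^{4/3}\to L^2$ with norm $O(|t|^{1/4})$. With (6.4), this gives in $L^2(dk)$
$$\|\partial_td\|\le C|t|^{\delta-1}\log^2|t|\;\|d\|.\tag{6.5}$$
So $d$ converges, at a rate $O(|t|^{\delta/2})$, to a limit that vanishes only if $\phi$ does.

Now $\phi/(|t|^{1/2}\log|t|)$ converges in $L^2$ to the function with transform $d_1(0)$. Its support shrinks to a point, so $d_1(0)=0$. Then $\phi/|t|^{1/2}$ converges in $L^2$ to the function with transform $d_2(0)$, which vanishes for the same reason. Hence $\phi=0$. ∎

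## VII. A Singularity That Absorbs

These results might suggest that completeness follows from the Penrose diagram alone. To see that it does not, take any spherical evaporating spacetime and put $u=-se^y$, $v=-se^{-y}$. In the wedge $|y|\le1$, $s\le s_0$, replace the metric by
$$-ds^2+s^2dy^2+s^{2\zeta}d\omega^2,\qquad\zeta>0.\tag{7.1}$$
Interpolate $\log\Omega$ and $\log r$ smoothly, so that nothing changes outside $|y|\le2$, $s\le2s_0$. The number $s_0$ can be arbitrarily small.

The radial light cones are unchanged, so this is an evaporating spacetime with the same diagram. The horizon, the interior and the late region keep their metrics. In the wedge, $N$ is a curvature singularity of zero area reached in finite proper time.

**Theorem 5.** *If $\zeta>1$, then $\mathfrak h_N$ is infinite dimensional in every partial wave. If $\zeta\le1$ and the original metric satisfies the hypotheses of Theorem 1, then $\mathfrak h_N=0$.*

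For $\zeta\le1$ the modification adds at most $4(2s_0)^{1-\zeta}$ to the width, and Theorem 1 applies. The original metric may be that of Hawking's law, for which Section VI A gives $W\le C\int|x|^{-5/6}dx<\infty$.

For $\zeta>1$ we use Cook's method [21]. Put $s=e^{-\tau}$, write (4.1) in the null coordinates $\tau\mp y$, and set $\varphi_\pm=a\pm ib$. Up to mass terms of size $O(e^{-\tau})$,
$$\partial_\tau\varphi_\pm=\partial_y\varphi_\mp\pm i\Lambda\varphi_\pm,\qquad\Lambda=\kappa\,e^{(\zeta-1)\tau}.\tag{7.2}$$
For smooth $F$ with compact support in $|y|<1$, take
$$\varphi_+=e^{i\int\Lambda\,d\tau}F(y),\qquad\varphi_-=e^{i\int\Lambda\,d\tau}\,\frac{F'(y)}{2i\Lambda}.\tag{7.3}$$
Substitution shows that this solves the Dirac equation with an error supported in the wedge. The $L^2$ norm of the error is $O(|\Lambda|^{-1}+e^{-\tau})$, which is integrable in $\tau$.

Let $\psi_n$ be the exact solution with data (7.3) at $\tau=n$, continued by zero along a Cauchy surface. By Duhamel's formula the $\psi_n$ converge in $\mathfrak h$. The limit depends linearly on $F$ and has charge $\frac12\int|F|^2dy$. For each $t$, all late $\psi_n$ lie in the range of $\Pi_t$, so the limit lies in $\mathfrak h_N$. ∎

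The physical reason is simple. The spheres shrink so fast that the angular kinetic energy acts as a growing mass. Radial motion freezes, and the wave never reaches either side of the corner.

## VIII. Information: Is It All There?

We use the measure of Gell-Mann and Hartle [2, 22]. Let $\mathcal S(\rho)=-{\rm Tr}\,\rho\log\rho$. The information missing from a set of histories is the supremum of $\mathcal S(\tilde\rho)$ over all $\tilde\rho$ that give the same decoherence functional as $\rho$. Its infimum over decoherent sets referring to a region $\mathcal R$ is $S(\mathcal R)$. Its infimum over all decoherent sets is $S_{\rm compl}$.

A set refers to a region when its class operators lie in the von Neumann algebra of the fields there. For fermions, states and class operators commute with fermion parity.

**Theorem 6.** *Under the hypotheses of any of Theorems 1–4, for every initial density matrix,*
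$$S(A\cup B)=S_{\rm compl}=\mathcal S(\rho).\tag{8.1}$$
*For the Dirac field in any evaporating spacetime,*
$$S(A\cup B)\ge(\dim\mathfrak h_N)\log2.\tag{8.2}$$

In the first case the fields on $A\cup B$ generate all bounded operators, by (3.1) or by Theorem 4. Choose an eigenbasis of $\rho$, of definite parity for fermions. Its rank-one projections are an exactly decoherent set referring to $A\cup B$. Any $\tilde\rho$ with the same decoherence functional has the eigenvalues of $\rho$ on its diagonal, so $\mathcal S(\tilde\rho)\le\mathcal S(\rho)$. No set does better, since $\tilde\rho=\rho$ is always admissible. This proves (8.1).

For (8.2), take $n$ orthonormal modes in $\mathfrak h_N$. They generate a full matrix algebra on $\mathbb C^{2^n}$, which commutes with every class operator referring to $A\cup B$. Averaging $\rho$ over the unitary group of that algebra preserves the decoherence functional of any such set. The average is maximally mixed on a tensor factor of dimension $2^n$, so its entropy is at least $n\log2$. ∎

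For the Dirac field, therefore, (8.1) holds for all states exactly when $\mathfrak h_N=0$. In the spacetimes of Section VII with $\zeta>1$, a pure initial state has $S_{\rm compl}=0$, attained on $\sigma'$, while $S(A\cup B)=\infty$. The information is still present at early times, but no history referring to the interior and the late region can recover all of it.

## IX. Conclusions

Four things have been shown:

- For the Dirac field, complete information lies on $A\cup B$ for all states if and only if no square integrable solution is confined to the past of the endpoint.
- There is no such solution for any non-increasing Vaidya mass function, or for any spherical endpoint of finite optical width and bounded area.
- For Hawking's law, completeness also holds under non-spherical deformations and, in the spherical case, for scalar fields.
- The Penrose diagram does not imply completeness. In the family (7.1), the endpoint absorbs nothing for $\zeta\le1$ and infinitely many modes for $\zeta>1$.

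These results concern free fields in prescribed geometries. They do not assert that the state is regular on the future light cone of $N$, or that (7.1) solves the semiclassical Einstein equation. Interacting fields, and scalar fields with a general mass function, remain to be treated.

## X. Epilogue

A Penrose diagram omits the size of the spheres, and their size determines whether a wave can leave the past of the endpoint. Hartle's expectation, read from the diagram, is right for the Vaidya models. It depends, however, on the geometry arbitrarily close to the last moment of evaporation, which only a quantum theory of gravity can supply.
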